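\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The tail exponent of the directed polymer\\ at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
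\noindent Consider the directed polymer on $\Z^d$, $d\ge3$, in weak disorder. The limit $W_\infty$ of its normalized partition function has a power tail, whose exponent $p^*(\beta)$ is known at two temperatures only. We find an asymptotic equivalent of $p^*(\beta)$ as $\beta\to0$ for every i.i.d.\ environment with an exponential moment. It is the least ratio between the Cram\'er cost of a potential and the growth rate that this potential produces. The answer is not universal. For Weibull tails of index $\alpha\in[1,1+d/2)$, the exponent is asymptotic to a lattice constant times $\beta^{-\alpha}$. For tails lighter than index $1+d/2$, in particular for bounded weights, it is asymptotic to $A\beta^{-1-d/2}$, where $A$ is given by the critical mass of a nonlinear Schr\"odinger functional that involves the whole law. For $1<\alpha<1+d/2$, which includes Gaussian weights, we also obtain the upper large deviations of $W_\infty$ as $\beta\to0$. The proofs rest on a mean-field bound for moments of diverging order, uniform in the length of the polymer.\\

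\noindent\textbf{Keywords:} directed polymers; weak disorder; high moments; mean-field approximation; large deviations.\\

\noindent\textbf{AMS MSC 2020:} 60K37; 60F10; 82D60.
\end{abstract}

\tableofcontents

\section{Introduction}

The directed polymer in a random environment originates in the work of Huse and Henley \cite{HH}, and its mathematical study began with \cite{IS,Bol}. Fix $d\ge3$ and let $(S_k)_{k\ge0}$ be the simple random walk on $\Z^d$ started at $0$, with law $P$ and expectation $E$. Let $(\omega_{k,z})_{k\ge1,z\in\Z^d}$ be independent copies, under $\PP$, of a centered random variable $\omega$ with variance $1$. Put
\[
\lambda(t)=\log\EE[e^{t\omega}],\qquad \lambda^*(x)=\sup_{t\in\R}\,[tx-\lambda(t)].
\]
For $\beta>0$ such that $\lambda(\beta)<\infty$, the normalized partition function
\[
W_n=E\Big[\exp\sum_{k=1}^n\big(\beta\omega_{k,S_k}-\lambda(\beta)\big)\Big]
\]
is a positive martingale with mean $1$. One speaks of weak disorder when its limit $W_\infty$ is positive. This is the case for small $\beta$, where the martingale is bounded in $L^2$.

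Much of the recent work on weak disorder concerns the exponent
\[
p^*(\beta)=\sup\Big\{p\ge1:\ \sup_n\EE[W_n^p]<\infty\Big\},
\]
introduced by Junk \cite{J}. Junk and Lacoin \cite{JL24} identified it as the tail exponent of $W_\infty$.

\begin{thm}[power tail, \cite{JL24}]
If $\lambda<\infty$ on $[0,\infty)$ and weak disorder holds, then $\PP(W_\infty>u)\asymp u^{-p^*(\beta)}$ as $u\to\infty$.
\end{thm}

As they point out, the value of $p^*(\beta)$ is unknown apart from two cases: it is $2$ at the $L^2$ threshold and $1+2/d$ at the critical point $\beta_c$. In \cite{JL26}, they show that $p^*$ is a decreasing bijection from $(0,\beta_c]$ onto $[1+2/d,\infty)$ when $\beta_c<\infty$, and they describe the moments near this curve. Section 11 of \cite{JL26} gives bounds on the inverse function $\beta_p$ for large $p$. In particular, confining $p$ replicas of the walk to a box yields $\beta_p\le Cp^{-2/(d+2)}$. For Gaussian weights, hypercontractivity and a comparison with a single path show that $p^*(\beta)$ is of order $\beta^{-2}$; see \cite{CM,GdH} for the moment thresholds in continuous time. Bounds of this kind give an order of magnitude at best. To our knowledge, no asymptotic equivalent of $p^*(\beta)$ was known for any law of $\omega$.

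The same question arises in the weak-noise theory of the KPZ equation, which Lin and Tsai \cite{LT} made rigorous in dimension $1$. For $d>2$ and Gaussian noise, Meerson, Sasorov and Vilenkin \cite{MSV} predicted that the stationary height, the analogue of $\log W_\infty$, obeys a large deviation principle as the noise vanishes. They also predicted that the rate function grows linearly in the upper tail, with a slope obtained by minimizing the action per unit height over stationary solitons.

In this work, we determine $p^*(\beta)$ up to a factor $1+o(1)$ for every environment with an exponential moment (Theorem \ref{th:general}). The formula displays a transition at Weibull index $1+d/2$, and we compute its limit on both sides (Theorem \ref{th:explicit}). We then prove the predictions of \cite{MSV} on upper deviations for the lattice model, and extend them to Weibull weights (Theorem \ref{th:LD}).

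Since $W_\infty$ has no exponential moment, we work with moments whose order diverges as $\beta\to0$. Klein, Lagnoux and Petit \cite{KLP} used this substitute for the Chernoff bound to pass from finite to infinite depth in Mandelbrot cascades, and it plays the same role in Section \ref{sec:LD}. On a tree, such moments satisfy a closed recursion. On $\Z^d$, they are partition functions of $p$ attracting walks that can meet again and again. We reveal these walks one at a time and compare the number of walks at each site with its predictable version. This reduces the problem to a single walk. Conditioning of this kind is familiar in mean-field approximations \cite{DE,Ris}. The point here is that the error is carried by collisions only, so that transience lets the entropy absorb it, uniformly in $n$.

The results are stated in Section \ref{sec:main}. Section \ref{sec:exponent} treats the tail exponent and Section \ref{sec:LD} the large deviations. An estimate on the random walk is postponed to the appendix.

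\section{Main results}\label{sec:main}

Our only standing assumption is that $\lambda$ is finite on a neighborhood of $0$. We write
\[
\nu=1+\frac d2>2 .
\]
Let $\cV$ be the set of finitely supported functions $V\colon\Z^d\to[0,\infty)$. The growth rate and the cost of $V\in\cV$ are
\begin{equation}\label{eq:Theta}
\Theta(V)=\lim_{n\to\infty}\frac1n\log E\Big[\exp\sum_{k=1}^nV(S_k)\Big],\qquad
\cC_\beta(V)=\sum_{z\in\Z^d}\lambda^*\Big(\frac{V(z)}\beta\Big).
\end{equation}
The limit exists by Lemma \ref{lem:Theta} below. Define
\[
\kappa(\beta)=\inf\Big\{\frac{\cC_\beta(V)}{2\,\Theta(V)}:\ V\in\cV,\ \Theta(V)>0\Big\},
\qquad
\mu(\beta)=\beta^{-\nu}\inf_{0<x\le1/\beta}\frac{\lambda^*(x)}{x^{\nu}} .
\]
The factor $2$ comes from parity: a given site can be visited at every other time only.

\begin{thm}[general environment]\label{th:general}\leavevmode
\begin{enumerate}
\item\label{th:general_eq} \emph{Equivalent.} As $\beta\to0$, $p^*(\beta)\sim\kappa(\beta)$.
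\item\label{th:general_order} \emph{Order of magnitude.} There are $c,C>0$, depending only on $d$, such that $c\mu(\beta)\le\kappa(\beta)\le C\mu(\beta)$ for all $\beta\le1$.
\end{enumerate}
\end{thm}

Say that $\omega$ has a Weibull tail of index $\alpha\ge1$ if, for some $b>0$,
\begin{equation}\label{eq:weibull}
-\log\PP(\omega>x)\sim bx^\alpha\qquad(x\to\infty).
\end{equation}
We need one continuum constant and one lattice constant:
\[
A_\lambda=\inf_{F\in C_c^\infty(\R^d)\setminus\{0\}}\frac{\|F\|_2^2}{2}\left(\frac{\|\nabla F\|_2^2}{2d\int\lambda(F^2)}\right)^{d/2},
\qquad
K_\alpha=\inf_{V\in\cV,\ \Theta(V)>0}\frac{\sum_zV(z)^\alpha}{2\,\Theta(V)} .
\]
By dilation, $2A_\lambda$ is the infimum of the masses $\|F\|_2^2$ for which $\frac1{2d}\|\nabla F\|_2^2-\int\lambda(F^2)$ can be negative. The constant $K_\alpha$ solves a lattice version of Keller's problem \cite{Kel}, and is akin to the excitation thresholds of Weinstein \cite{Wei}.

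\begin{thm}[explicit asymptotics]\label{th:explicit}\leavevmode
\begin{enumerate}
\item\label{th:light} \emph{Light tails.} If $\lambda(t)=o(t^{1+2/d})$ as $t\to\infty$, then $A_\lambda\in(0,\infty)$ and
\[
p^*(\beta)\sim A_\lambda\,\beta^{-\nu}\qquad(\beta\to0).
\]
\item\label{th:weibull} \emph{Weibull tails.} If \eqref{eq:weibull} holds with $\alpha\in[1,\nu)$, then $K_\alpha\in(0,\infty)$ and
\[
p^*(\beta)\sim K_\alpha\,b\,\beta^{-\alpha}\qquad(\beta\to0).
\]
Moreover, $K_1=1$.
\end{enumerate}
\end{thm}

Item \ref{th:light} covers weights that are bounded above, as well as Weibull tails of index $\alpha>\nu$. Since $p^*$ is nonincreasing \cite{CY}, it can be restated as $\beta_p\sim(A_\lambda/p)^{2/(d+2)}$ as $p\to\infty$. Table \ref{table} lists the main cases.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|}
\hline
Law of $\omega$ & Equivalent of $p^*(\beta)$ & Variational problem\\
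\hline
exponential tail of rate $b$ & $b\,\beta^{-1}$ & explicit\\
Gaussian & $\frac12K_2\,\beta^{-2}$ & on $\Z^d$\\
Weibull tail, $1<\alpha<\nu$ & $K_\alpha b\,\beta^{-\alpha}$ & on $\Z^d$\\
Weibull tail, $\alpha>\nu$, or bounded & $A_\lambda\,\beta^{-\nu}$ & on $\R^d$\\
\hline
\end{tabular}
\caption{The tail exponent at high temperature.}\label{table}
\end{table}

For a finitely supported family $h=(h_k(z))_{k\ge1,z\in\Z^d}$ of nonnegative numbers, let
\[
Z(h)=E\Big[\exp\sum_{k\ge1}h_k(S_k)\Big],\qquad\text{and let}\qquad
I(a)=\inf\Big\{\sum_{k,z}h_k(z)^\alpha:\ Z(h)\ge a\Big\}.
\]

\begin{thm}[large deviations]\label{th:LD}
Assume \eqref{eq:weibull} with $\alpha\in(1,\nu)$, and let $v=b\beta^{-\alpha}$.
\begin{enumerate}
\item\label{th:LD_rate} \emph{Upper deviations.} For all $a>1$, $v^{-1}\log\PP(W_\infty\ge a)\to-I(a)$ as $\beta\to0$.
\item\label{th:LD_slope} \emph{Slope of the rate function.} One has $0<I(a)<\infty$ for all $a>1$, and $I(a)\sim K_\alpha\log a$ as $a\to\infty$.
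\end{enumerate}
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item Under the assumption of Theorem \ref{th:LD}, the ratio $-\log\PP(W_\infty\ge a)/(v\log a)$ tends to $K_\alpha$ whichever of the limits $\beta\to0$ and $a\to\infty$ is taken first.
\item At the borderline index $\alpha=\nu$, Theorem \ref{th:general} gives $p^*(\beta)\sim\kappa(\beta)\asymp\beta^{-\nu}$. We do not reduce $\kappa(\beta)$ further in that case.
\item We do not treat lower deviations, nor the analogue of Theorem \ref{th:LD} for light tails.
\end{enumerate}
\end{remark}

\section{Tail exponent}\label{sec:exponent}

From now on $\beta\le1$. The letters $c$ and $C$ denote positive constants that may depend on $d$ and on the law of $\omega$, but never on $\beta$, $p$ or $n$. On $[0,\infty)$, the functions $\lambda$ and $\lambda^*$ are convex, nondecreasing, and vanish at $0$. There are $t_0,x_0>0$ such that
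\begin{equation}\label{eq:basic}
\lambda(t)\le Ct^2\ \ (0\le t\le t_0),\qquad \lambda^*(x)\ge c\min(x,x^2)\ \ (x\ge0),\qquad\lambda^*(x_0)<\infty .
\end{equation}
By convex duality, for all $p>0$ and $r\ge0$,
\begin{equation}\label{eq:dual}
\lambda(\beta pr)=\sup_{t\ge0}\,\big[prt-\lambda^*(t/\beta)\big].
\end{equation}

\subsection{About $\Theta$ and $\kappa$}

Let $\Pi$ be the transition operator of the walk on $\ell^2(\Z^d)$, and $T_V=e^{V/2}\Pi e^{V/2}$. Test functions $g$ on $\Z^d$ are always finitely supported. We put
\[
\cE(g)=\langle g,(1-\Pi)g\rangle=\frac1{2d}\sum_{\text{edges }\{x,y\}}(g(x)-g(y))^2,
\qquad\varphi(t)=\min(t,t^\nu).
\]
We use the Sobolev inequality on $\Z^d$ (see \cite{Var}):
\begin{equation}\label{eq:sobolev}
\|g\|_{2d/(d-2)}^2\le C_S\,\cE(g).
\end{equation}

\begin{lem}\label{lem:Theta}
Let $V\in\cV$ and $s\ge0$.
\begin{enumerate}
\item\label{lem:Theta_spec} The limit in \eqref{eq:Theta} exists. The function $\Theta$ is nonnegative, nondecreasing and convex, and
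\begin{equation}\label{eq:rayleigh}
e^{\Theta(V)}=\|T_V\|=\sup_{g\ne0}\frac{\langle g,\Pi g\rangle}{\langle g,e^{-V}g\rangle}.
\end{equation}
In particular, $\Theta(V)\le s$ if $\sum g^2(1-e^{s-V})\le\cE(g)$ for all $g$.
\item\label{lem:Theta_keller} Let $c_0=C_S^{-d/2}$. If $\Theta(V)>s$, then $\sum_{V>s}\min(1,V)^{d/2}>c_0$. Consequently,
\begin{equation}\label{eq:keller}
\Theta(V)\le c_0^{-1}\sum\varphi(V).
\end{equation}
\item\label{lem:Theta_time} Let $h\ge0$ be supported in a finite set $B$ of points $(k,z)$ with $k\ge1$ and $|z|_1\equiv k\pmod 2$. With $h_0=0$,
\[
\log Z(h)\le\log(1+2d|B|)+\sum_{j\ge1}\Theta(h_{j-1}+h_j).
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Theta}]\leavevmode
\begin{enumerate}
\item Write $T=T_V$. Up to bounded factors, the expectation in \eqref{eq:Theta} equals $\|T^n\delta_0\|_1$, which lies between $\|T^n\delta_0\|_2$ and $(2n+1)^{d/2}\|T\|^n$. Let $f\ge0$ be finitely supported with $\|f\|_2=1$. Then $f\le C_f(T^R+T^{R+1})\delta_0$ for some $R$. By Jensen's inequality for the spectral measure of $f$,
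\[
\langle f,Tf\rangle^n\le\|T^nf\|_2\le C_f\|T^R+T^{R+1}\|\,\|T^n\delta_0\|_2 .
\]
As $T$ is symmetric with nonnegative entries, the supremum of $\langle f,Tf\rangle$ is $\|T\|$. So the limit exists and equals $\log\|T\|$. The substitution $g=e^{V/2}f$ gives \eqref{eq:rayleigh}. The other properties can be read from \eqref{eq:Theta}, convexity being H\"older's inequality.

\item Suppose that the sum is at most $c_0$. We have $1-e^{s-V}\le\min(1,V)\one_{V>s}$. H\"older's inequality and \eqref{eq:sobolev} then give $\sum g^2(1-e^{s-V})\le c_0^{2/d}C_S\cE(g)=\cE(g)$, so $\Theta(V)\le s$. For $s>0$ the sum is at most $s^{-1}\sum\varphi(V)$, and \eqref{eq:keller} follows.

\item Let $u_k(z)=E[\exp(\sum_{j\le k}h_j(S_j));\,S_k=z]$. Decomposing according to the last visit to $B$, we get $Z(h)\le1+\sum_{(k,z)\in B}u_k(z)$. Moreover, $u_k(z)\le2d\|\Pi u_k\|_2$ and
\[
\Pi u_k=(\Pi e^{h_k/2})(e^{h_k/2}\Pi e^{h_{k-1}/2})\cdots(e^{h_1/2}\Pi e^{h_0/2})\delta_0 .
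\]
The factor $e^{h_j/2}\Pi e^{h_{j-1}/2}$ is applied to a function supported on sites with the parity of $j-1$. On such functions it coincides with $T_{h_{j-1}+h_j}$. Likewise, the leftmost factor acts as $T_{h_k}$, and $\Theta(h_k)\le\Theta(h_k+h_{k+1})$. We conclude with \eqref{eq:rayleigh}.\qedhere
\end{enumerate}
\end{proof}

The first item of the next proposition contains item \ref{th:general_order} of Theorem \ref{th:general}.

\begin{prop}\label{prop:kappa}
Write $\kappa=\kappa(\beta)$ and $\mu=\mu(\beta)$.
\begin{enumerate}
\item\label{prop:kappa_order} One has $c_0\mu/2\le\kappa\le11^d\mu$. In particular, $c\beta^{-1}\le\kappa\le C\beta^{-\nu}$.
\item\label{prop:kappa_stable} There is $C_1$, depending only on $d$, such that for all $\eps\in(0,1/3]$ and $V\in\cV$,
\[
\Theta\big((1+\eps)^2V\big)\le(1+C_1\eps)\frac{\cC_\beta(V)}{2\kappa}.
\]
\item\label{prop:kappa_lambda} If $0<p\le\kappa$, then $\lambda(\beta p)\le p\log(2d)$.
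\item\label{prop:kappa_gap} If $\Theta(V)>0$ and $\cC_\beta(V)\le4\kappa\,\Theta(V)$, then $\Theta(V)\ge c\beta$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]\leavevmode
\begin{enumerate}
\item We have $\mu=\inf_{0<t\le1}t^{-\nu}\lambda^*(t/\beta)$, and $\lambda^*(t/\beta)\ge t\lambda^*(1/\beta)$ for $t\ge1$ by convexity. Hence
\begin{equation}\label{eq:cost}
\cC_\beta(V)\ge\mu\sum\varphi(V),
\end{equation}
and \eqref{eq:keller} gives the lower bound. For the upper bound, let $t\in(0,1]$ and $\ell=\lceil10t^{-1/2}\rceil$. Take $V=t$ and $g(x)=\prod_i\sin(\pi x_i/(\ell+1))$ on $\{1,\dots,\ell\}^d$, both vanishing elsewhere. By \eqref{eq:rayleigh}, $\Theta(V)\ge t+\log\cos(\pi/(\ell+1))\ge t/2$. So $\kappa\le\ell^d\lambda^*(t/\beta)/t\le11^dt^{-\nu}\lambda^*(t/\beta)$. Finally, \eqref{eq:basic} gives $c\beta^{-1}\le\mu\le C\beta^{-\nu}$.

\item By monotonicity and convexity,
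\[
\Theta((1+\eps)^2V)\le\Theta((1+3\eps)V)\le\Theta(V)+3\eps\,\Theta(2V).
\]
The first term is at most $\cC_\beta(V)/(2\kappa)$. By \eqref{eq:keller}, \eqref{eq:cost} and item \ref{prop:kappa_order}, $\Theta(2V)\le2^\nu11^dc_0^{-1}\cC_\beta(V)/\kappa$.

\item Let $V=t$ at $0$ and at one neighbor of $0$, and $V=0$ elsewhere. The path that alternates between these two sites shows that
\begin{equation}\label{eq:twosites}
\Theta(V)\ge t-\log(2d).
\end{equation}
Hence $p(t-\log(2d))\le\lambda^*(t/\beta)$ for all $t\ge0$, and we apply \eqref{eq:dual}.

\item Let $s=\Theta(V)$ and $\delta\in(0,1]$. Apply item \ref{lem:Theta_keller} of Lemma \ref{lem:Theta} with $s/2$, and split the sum at the level $\delta\beta$:
\[
c_0<\frac2s\sum_{V\le\delta\beta}V^\nu+\frac1{\delta\beta}\sum\varphi(V).
\]
Where $V\le\delta\beta$, \eqref{eq:basic} gives $V^\nu\le C\delta^{\nu-2}\beta^\nu\lambda^*(V/\beta)$. With \eqref{eq:cost}, the assumption on $V$ and item \ref{prop:kappa_order}, we obtain $c_0<C\delta^{\nu-2}+Cs/(\delta\beta)$. It remains to choose $\delta$ so that the first term is at most $c_0/2$.\qedhere
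\end{enumerate}
\end{proof}

\subsection{Upper bounds for the moments of $W_n$}

Let $p\ge1$ be an integer and let $S^1,\dots,S^p$ be independent walks of length $n$. Let $N_{k,z}$ be the number of indices $i$ such that $S^i_k=z$. Sums over $(k,z)$ run over $1\le k\le n$ and $z\in\Z^d$. By Fubini's theorem,
\begin{equation}\label{eq:replica}
\EE[W_n^p]=E^{\otimes p}\Big[\exp\sum_{k,z}\psi(N_{k,z})\Big],\qquad\psi(j)=\lambda(\beta j)-j\lambda(\beta).
\end{equation}
Since $\psi(0)=\psi(1)=0$ and $\lambda(\beta)\ge0$,
\[
\EE[W_n^p]\le\cM_n(\beta,p):=E^{\otimes p}[e^{U_n}],\qquad U_n:=\sum_{k,z}\lambda(\beta N_{k,z})\one_{N_{k,z}\ge2}.
\]
For a probability measure $q$ on nearest-neighbor paths of length $n$ started at $0$, we write $\rho_k(z)=q(S_k=z)$, and $H(q)$ for the relative entropy of $q$ with respect to $P$. We use several times the Gibbs variational formula
\begin{equation}\label{eq:gibbs}
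\log E[e^f]=\max_q\big(E_q[f]-H(q)\big),
\end{equation}
as well as its version for $p$ paths.

The following lemma compares a counting variable with its compensator. The factor $Q(N\ge2)$ is what makes the later bounds uniform in $n$.

\begin{lem}\label{lem:count}
Let $\xi_1,\dots,\xi_p$ be $\{0,1\}$-valued and adapted to a filtration $(\mathcal G_i)$, under a probability $Q$. Put $r_i=Q(\xi_i=1\,|\,\mathcal G_{i-1})$, $N=\sum\xi_i$ and $\bar N=\sum r_i$. For all $\eps>0$ and $j\ge2$,
\[
Q\big(N=j,\ (1+\eps)\bar N<j\big)\le(1+\eps)^2e^{-c_\eps j}\,Q(N\ge2),\qquad c_\eps=\log(1+\eps)-\frac\eps{1+\eps}>0 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $\tau$ be the second index $i$ such that $\xi_i=1$. It is a stopping time, finite exactly when $N\ge2$. The conditional mean of $(1+\eps)^{\xi_i}$ is $1+\eps r_i\le e^{\eps r_i}$. Therefore
\[
X=\one_{\tau<\infty}\prod_{\tau<i\le p}(1+\eps)^{\xi_i}e^{-\eps r_i}
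\]
has mean at most $Q(N\ge2)$. On the event of the lemma, $X\ge(1+\eps)^{-2}e^{c_\eps j}$. Markov's inequality concludes.
\end{proof}

\begin{prop}[Mean-field bound]\label{prop:MF}
For all $\eps>0$, there is $C_\eps$ such that, for all $n\ge1$ and all integers $1\le p\le\kappa(\beta)$,
\[
\frac1p\log\cM_n(\beta,p)\le\sup_q\bigg[\frac1p\sum_{k,z}\lambda\big((1+\eps)\beta p\rho_k(z)\big)-H(q)+C_\eps\beta^{1-2/d}\big(1+H(q)\big)\bigg].
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:MF}]
By \eqref{eq:basic} and item \ref{prop:kappa_lambda} of Proposition \ref{prop:kappa}, used for $\beta j\le t_0$ and $\beta j>t_0$ respectively,
\begin{equation}\label{eq:cubic}
\lambda(\beta j)\le C\beta^2j^3\qquad(1\le j\le p).
\end{equation}
In particular $U_n$ is finite. Let $Q$ be the probability measure proportional to $e^{U_n}P^{\otimes p}$. Let $q^i$ be the conditional law of $S^i$ given $S^1,\dots,S^{i-1}$ under $Q$, with marginals $\rho^i_k$. The variational formula and the chain rule for relative entropy give
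\begin{equation}\label{eq:chain}
\log\cM_n(\beta,p)=E_Q[U_n]-\sum_{i=1}^pE_Q[H(q^i)].
\end{equation}

Fix $(k,z)$. Apply Lemma \ref{lem:count} with $\xi_i=\one\{S^i_k=z\}$ and $\mathcal G_i=\sigma(S^1,\dots,S^i)$, so that $\bar N_{k,z}=\sum_i\rho^i_k(z)$. Distinguishing whether $N_{k,z}\le(1+\eps)\bar N_{k,z}$ or not, and using \eqref{eq:cubic}, we get
\[
E_Q\big[\lambda(\beta N_{k,z})\one_{N_{k,z}\ge2}\big]\le E_Q\big[\lambda((1+\eps)\beta\bar N_{k,z})\big]+C_\eps\beta^2\,Q(N_{k,z}\ge2).
\]
By convexity,
\[
\lambda((1+\eps)\beta\bar N_{k,z})\le\frac1p\sum_{i=1}^p\lambda\big((1+\eps)\beta p\rho^i_k(z)\big).
\]

It remains to sum the collision probabilities. The sets $A^i_k=\{S^j_k:j<i\}$ are $\mathcal G_{i-1}$-measurable and have at most $p$ points. Every site with $N_{k,z}\ge2$ holds a walk $S^i$ with $S^i_k\in A^i_k$. Hence, by item \ref{lem:occ_sets} of Lemma \ref{lem:occ},
\[
\sum_{k,z}Q(N_{k,z}\ge2)\le\sum_{i=1}^pE_Q\Big[\sum_{k=1}^nq^i(S_k\in A^i_k)\Big]\le Cp^{2/d}\sum_{i=1}^pE_Q[1+H(q^i)].
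\]
Since $p\le C\beta^{-\nu}$, we have
\begin{equation}\label{eq:small}
\beta^2p^{2/d}\le C\beta^{1-2/d}.
\end{equation}
Inserting these bounds in \eqref{eq:chain}, we find that $\log\cM_n(\beta,p)$ is at most the sum over $i$ of the $Q$-expectation of the bracket in the statement, evaluated at $q^i$.
\end{proof}

We now bound the one-walk problem. The parameter $m$ separates the sites where $\rho$ is small, which contribute little, from the others, which are handled by the definition of $\kappa$.

\begin{prop}\label{prop:moments}
Let $\eps\in(0,1/3]$ and $\gamma\in(1+2/d,2]$. There are $\delta,\beta_0,C_2>0$ with the following property. Let $\beta\le\beta_0$, let $p$ be an integer with $1\le p\le\kappa(\beta)/(1+C_1\eps)$, and let $m\in(0,1]$ be such that
\begin{equation}\label{eq:dilute}
\lambda(2\beta pr)\le\delta\,p\,m^{1+2/d}(r/m)^\gamma\qquad\text{for all }r\in[0,m].
\end{equation}
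Then $\sup_n\cM_n(\beta,p)\le(C_2/m^2)^p$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Fix $n$ and $q$. Write $H=H(q)$ and $B=\{(k,z):1\le k\le n,\ \rho_k(z)>m\}$. By \eqref{eq:dilute} and item \ref{lem:occ_levels} of Lemma \ref{lem:occ},
\begin{equation}\label{eq:offB}
\frac1p\sum_{(k,z)\notin B}\lambda\big((1+\eps)\beta p\rho_k(z)\big)\le C_\gamma\delta(1+H),\qquad|B|\le Cm^{-2}(1+H).
\end{equation}
By \eqref{eq:dual},
\[
\frac1p\sum_{(k,z)\in B}\lambda\big((1+\eps)\beta p\rho_k(z)\big)=\sup_h\Big[(1+\eps)\sum_{k,z}\rho_k(z)h_k(z)-\frac1p\sum_k\cC_\beta(h_k)\Big],
\]
where $h\ge0$ is supported in $B$ and has finite cost. For such an $h$, the functions $h_{j-1}$ and $h_j$ have disjoint supports, by parity. Thus $\sum_j\cC_\beta(h_{j-1}+h_j)=2\sum_k\cC_\beta(h_k)$. We apply successively \eqref{eq:gibbs}, item \ref{lem:Theta_time} of Lemma \ref{lem:Theta} and item \ref{prop:kappa_stable} of Proposition \ref{prop:kappa}:
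\begin{align*}
(1+\eps)^2\sum_{k,z}\rho_k(z)h_k(z)&\le H+\log Z\big((1+\eps)^2h\big)\\
&\le H+\log(1+2d|B|)+\frac{1+C_1\eps}{\kappa(\beta)}\sum_k\cC_\beta(h_k).
\end{align*}
Dividing by $1+\eps$ and using $(1+C_1\eps)/\kappa(\beta)\le1/p$, we obtain
\begin{equation}\label{eq:onB}
\frac1p\sum_{(k,z)\in B}\lambda\big((1+\eps)\beta p\rho_k(z)\big)\le\frac H{1+\eps}+\log(1+2d|B|).
\end{equation}
Choose $\delta$ and $\beta_0$ so that $C_\gamma\delta+C_\eps\beta_0^{1-2/d}\le\eps/4$. By \eqref{eq:offB} and \eqref{eq:onB}, the bracket in Proposition \ref{prop:MF} is at most
\[
-\frac\eps2H+\frac\eps4(1+H)+\log\big(Cm^{-2}(1+H)\big).
\]
This is bounded by $\log(C_2/m^2)$, uniformly in $H\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}, item \ref{th:general_eq} (general environment)}

Fix $\eps\in(0,1/3]$, and recall that $\kappa=\kappa(\beta)\to\infty$ as $\beta\to0$.

\medskip

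\emph{Lower bound} --- Let $p=\lfloor\kappa/(1+C_1\eps)\rfloor$, $\gamma=2$ and $m=1/p$. For $2\beta\le t_0$ and $r\le m$, \eqref{eq:basic} gives $\lambda(2\beta pr)\le C\beta^2(pr)^2$. The right-hand side of \eqref{eq:dilute} equals $\delta p^{-2/d}(pr)^2$. So \eqref{eq:dilute} holds for small $\beta$, by \eqref{eq:small}. Proposition \ref{prop:moments} shows that $(W_n)$ is bounded in $L^p$. Therefore $\liminf p^*(\beta)/\kappa(\beta)\ge1/(1+C_1\eps)$.

\medskip

\emph{Upper bound} --- We refine the confinement argument of \cite[Section 11]{JL26}. Let $p=\lceil(1+2\eps)\kappa\rceil$. We may assume that $\lambda(\beta p)<\infty$, since otherwise $\EE[W_1^p]=\infty$. Choose $V\in\cV$ with $\Theta(V)>0$ and $\cC_\beta(V)\le2(1+\eps)\kappa\Theta(V)$. Let $n$ be even. We bound \eqref{eq:replica} from below by the variational formula, with a product measure $q^{\otimes p}$. By Jensen's inequality and \eqref{eq:dual},
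\[
E_{q^{\otimes p}}[\lambda(\beta N_{k,z})]\ge\lambda(\beta p\rho_k(z))\ge p\rho_k(z)V(z)-\lambda^*(V(z)/\beta).
\]
We sum over the pairs $(k,z)$ with $|z|_1\equiv k\pmod2$, and get
\[
\log\EE[W_n^p]\ge p\Big(E_q\Big[\sum_{k=1}^nV(S_k)\Big]-H(q)\Big)-\frac n2\cC_\beta(V)-np\lambda(\beta).
\]
Maximizing over $q$ with \eqref{eq:gibbs}, we find that, along even $n$,
\[
\liminf_{n\to\infty}\frac1n\log\EE[W_n^p]\ge p\Theta(V)-\frac12\cC_\beta(V)-p\lambda(\beta)\ge p\Big(\frac{\eps}{1+2\eps}\Theta(V)-\lambda(\beta)\Big).
\]
Now $\Theta(V)\ge c\beta$ by item \ref{prop:kappa_gap} of Proposition \ref{prop:kappa}, whereas $\lambda(\beta)\le C\beta^2$. So the right-hand side is positive for small $\beta$, and $p^*(\beta)\le p$. Therefore $\limsup p^*(\beta)/\kappa(\beta)\le1+2\eps$. Letting $\eps\to0$ in both bounds ends the proof.\qed

\subsection{Proof of Theorem \ref{th:explicit}, item \ref{th:light} (light tails)}

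By Theorem \ref{th:general}, it suffices to show that $\beta^\nu\kappa(\beta)\to A_\lambda$. The assumption and \eqref{eq:basic} give $0<\lambda(t)\le Ct^{1+2/d}$ for all $t>0$. So $A_\lambda<\infty$, and $A_\lambda>0$ by the Gagliardo--Nirenberg inequality $\int|F|^{2+4/d}\le C\|\nabla F\|_2^2\|F\|_2^{4/d}$.

\medskip

\emph{Lower bound} --- Let $0<y<A_\lambda$ and $p=y\beta^{-\nu}$. We claim that, for small $\beta$, every finitely supported $G\colon\Z^d\to\R$ with $\|G\|_2^2=2\beta p$ satisfies
\begin{equation}\label{eq:claim}
\sum\lambda(G^2)\le\beta^{-1}\cE(G).
\end{equation}
Note that $\|G\|_2^{4/d}=(2y)^{2/d}\beta^{-1}$. Extend $G$ to $\R^d$ by $\bar G(x)=G(\lfloor x\rfloor)$, and let $F(x)=\int_{[0,1]^d}\bar G(x+u)\,du$ be its multilinear interpolation. By Jensen's inequality,
\[
\|F\|_r\le\|G\|_r\quad(r\ge1),\qquad\frac1{2d}\|\nabla F\|_2^2\le\cE(G),\qquad\|\bar G-F\|_2^2\le C\cE(G).
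\]
H\"older's inequality and \eqref{eq:sobolev} also give
\[
\int|\bar G-F|^{2+4/d}\le C\sum|G|^{2+4/d}\le C\cE(G)\|G\|_2^{4/d}=C(2y)^{2/d}\beta^{-1}\cE(G).
\]
Let $\eta\in(0,1)$. The function $\Psi(t)=\lambda(t^2)$ is convex on $\R$, so
\[
\sum\lambda(G^2)=\int\Psi(\bar G)\le\int\Psi\Big(\frac F{1-\eta}\Big)+\int\Psi\Big(\frac{\bar G-F}\eta\Big).
\]
For every $\delta>0$, there is $C_\delta$ such that $\Psi(t)\le C_\delta t^2+\delta|t|^{2+4/d}$. Hence, for fixed $\eta$, the last integral is $o(\beta^{-1})\cE(G)$ as $\beta\to0$, uniformly in $G$. On the other hand, the definition of $A_\lambda$ says that
\[
\int\Psi(f)\le\Big(\frac{\|f\|_2^2}{2A_\lambda}\Big)^{2/d}\frac{\|\nabla f\|_2^2}{2d},
\]
and this extends to compactly supported Lipschitz functions $f$ by mollification. Taking $f=F/(1-\eta)$, we get
\[
\sum\lambda(G^2)\le\Big((1-\eta)^{-2-4/d}(y/A_\lambda)^{2/d}+o(1)\Big)\beta^{-1}\cE(G).
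\]
For $\eta$ small enough, this proves \eqref{eq:claim}.

Now let $V\in\cV$ have finite cost, and let $\|g\|_2=1$. By Young's inequality and \eqref{eq:claim} with $G=\sqrt{2\beta p}\,g$,
\[
2p\sum Vg^2\le\cC_\beta(V)+\sum\lambda(2\beta pg^2)\le\cC_\beta(V)+2p\,\cE(g).
\]
With $s=\cC_\beta(V)/(2p)$, it follows that $\sum g^2(1-e^{s-V})\le\sum g^2(V-s)\le\cE(g)$. By Lemma \ref{lem:Theta}, $\Theta(V)\le s$. Thus $\kappa(\beta)\ge p=y\beta^{-\nu}$.

\medskip

\emph{Upper bound} --- Let $y>A_\lambda$. After dilating a function that nearly attains $A_\lambda$, we have $F\in C_c^\infty(\R^d)$ with
\[
\|F\|_2^2<2y\qquad\text{and}\qquad\int\lambda(F^2)>\frac1{2d}\|\nabla F\|_2^2 .
\]
Let $w=\lambda'(F^2)$. This function is nonnegative, smooth and compactly supported, and $\lambda^*(w)=wF^2-\lambda(F^2)\ge0$. Take $V(z)=\beta w(\sqrt\beta z)$, and use $g(z)=F(\sqrt\beta z)$ in \eqref{eq:rayleigh}. Convergence of Riemann sums gives
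\[
\beta^{d/2}\cC_\beta(V)\to\int wF^2-\int\lambda(F^2),\qquad
\liminf_{\beta\to0}\frac{\Theta(V)}\beta\ge\frac{\int wF^2-\frac1{2d}\|\nabla F\|_2^2}{\|F\|_2^2}.
\]
The last numerator is larger than the first limit, hence positive. So $\limsup\beta^\nu\kappa(\beta)\le\|F\|_2^2/2<y$.\qed

\subsection{Proof of Theorem \ref{th:explicit}, item \ref{th:weibull} (Weibull tails)}

We first check that $\lambda^*(x)\sim bx^\alpha$ as $x\to\infty$. The Chernoff bound gives $\lambda^*(x)\le-\log\PP(\omega>x)$. Conversely, let $0<b'<b$, so that $\EE[e^{b'\omega_+^\alpha}]<\infty$. With $t=\alpha b'x^{\alpha-1}$, convexity gives $t\omega\le tx-b'x^\alpha+b'\omega_+^\alpha$. Hence $\lambda^*(x)\ge b'x^\alpha-\log\EE[e^{b'\omega_+^\alpha}]$.

Let $v=b\beta^{-\alpha}$ and $\bar\alpha=\max(\alpha,2)$, so that $\bar\alpha<\nu$. With \eqref{eq:basic}, we deduce that
\begin{equation}\label{eq:potter}
\lambda^*(t/\beta)\ge c\,v\min(t^\alpha,t^{\bar\alpha})\qquad(t\ge0).
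\end{equation}
Since $\varphi(t)\le t^\alpha$, \eqref{eq:keller} shows that $K_\alpha>0$, and \eqref{eq:twosites} shows that $K_\alpha<\infty$. By Theorem \ref{th:general}, we have to prove that $\kappa(\beta)/v\to K_\alpha$.

\medskip

\emph{Lower bound} --- Let $\eta,\delta\in(0,1)$. Split $V\in\cV$ into $V'=V\one_{V\ge\delta}$ and $V''=V\one_{V<\delta}$. For $\beta$ small enough, independently of $V$,
\[
\cC_\beta(V')\ge(1-\eta)v\sum(V')^\alpha,\qquad\cC_\beta(V'')\ge c\,v\,\delta^{\bar\alpha-\nu}\sum(V'')^\nu,
\]
where the second bound comes from \eqref{eq:potter}. By convexity, the definition of $K_\alpha$ and \eqref{eq:keller},
\[
\Theta(V)\le\Theta\Big(\frac{V'}{1-\eta}\Big)+\Theta\Big(\frac{V''}\eta\Big)
\le\frac{\cC_\beta(V')}{2(1-\eta)^{1+\alpha}K_\alpha v}+\frac{C\delta^{\nu-\bar\alpha}}{\eta^\nu}\,\frac{\cC_\beta(V'')}v .
\]
Given $\eta$, we choose $\delta$ so that $C\delta^{\nu-\bar\alpha}\eta^{-\nu}\le1/(2K_\alpha)$. Then $\kappa(\beta)\ge(1-\eta)^{1+\alpha}K_\alpha v$ for small $\beta$.

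\medskip

\emph{Upper bound} --- For fixed $V$, $\cC_\beta(V)/v\to\sum V^\alpha$. Hence $\limsup\kappa(\beta)/v\le K_\alpha$.

\medskip

Finally, two consecutive positions of the walk are distinct, so $2\Theta(V)\le\sum V$ and $K_1\ge1$. Letting $t\to\infty$ in \eqref{eq:twosites} gives $K_1\le1$.\qed

\section{Large deviations}\label{sec:LD}

In this section, \eqref{eq:weibull} holds with $\alpha\in(1,\nu)$. We keep the notation $v$ and $\bar\alpha$, and set $\gamma=\bar\alpha/(\bar\alpha-1)\in(1+2/d,2]$. By \eqref{eq:dual} and \eqref{eq:potter}, for every $M>0$ there is $C_M$ such that
\begin{equation}\label{eq:power}
\lambda(\beta pr)\le C_M\,p\,r^\gamma\qquad(0<p\le Mv,\ 0\le r\le2).
\end{equation}
Let $\mathcal F_n=\sigma(\omega_{k,z}:k\le n)$ and
\[
\zeta_{k,z}=e^{\beta\omega_{k,z}-\lambda(\beta)}-1,\qquad
w_k(z)=E\Big[\exp\Big(\sum_{j<k}(\beta\omega_{j,S_j}-\lambda(\beta))\Big);\,S_k=z\Big].
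\]
Then $w_k$ is $\mathcal F_{k-1}$-measurable, $\sum_zw_k(z)=W_{k-1}$, and $W_k-W_{k-1}=\sum_zw_k(z)\zeta_{k,z}$. The contribution of the times after $n$ will be controlled by
\[
Y_n=\sum_{k>n}\sum_zw_k(z)^\gamma .
\]

\subsection{Moments of order proportional to the speed}

\begin{prop}\label{prop:speed}\leavevmode
\begin{enumerate}
\item\label{prop:speed_W} For all $\eps\in(0,1/3]$, there is $C_\eps$ such that $\sup_n\cM_n(\beta,p)\le C_\eps^p$ for small $\beta$ and all integers $1\le p\le\kappa(\beta)/(1+C_1\eps)$.
\item\label{prop:speed_Y} There are $\eta,\sigma,C>0$ such that, for all $n\ge1$ and $y>0$,
\[
\limsup_{\beta\to0}\frac1v\log\PP(Y_n>y)\le\eta\log\frac{Cn^{-\sigma}}y .
\]
\item\label{prop:speed_step} For all $M>0$, there is $D_M$ such that, for all integers $1\le p\le Mv$ and all finitely supported $(a_z)$ with $a_z\ge0$ and $\sum a_z\le1$,
\[
\EE\Big[\Big(1+\sum_za_z\zeta_{1,z}\Big)^p\Big]\le\exp\Big(D_M\,p\sum_za_z^\gamma\Big).
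\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:speed}]\leavevmode
\begin{enumerate}
\item For small $\beta$, $\kappa(\beta)\le2K_\alpha v$. Since $\gamma>1+2/d$, \eqref{eq:power} implies \eqref{eq:dilute} for a small $m$ that does not depend on $\beta$ or $p$. We apply Proposition \ref{prop:moments}.

\item Choose $R>1$ such that $\theta=1-1/R$ satisfies $\gamma\theta>1+2/d$. Let $p=\lfloor\kappa(R\beta)/(1+C_1)\rfloor$, so that $p/(\gamma v)$ tends to some $\eta>0$. By convexity, $R\lambda(t)\le\lambda(Rt)$. H\"older's inequality and item \ref{prop:speed_W}, applied at $R\beta$, give
\begin{align*}
\EE[w_k(z)^p]&\le E^{\otimes p}\big[e^{U_{k-1}};\,S^1_k=\dots=S^p_k=z\big]\\
&\le\cM_{k-1}(R\beta,p)^{1/R}P(S_k=z)^{\theta p}\le C^pP(S_k=z)^{\theta p}.
\end{align*}
By Minkowski's inequality and the bound $P(S_k=z)\le Ck^{-d/2}$,
\[
\|Y_n\|_{p/\gamma}\le C\sum_{k>n}\sum_zP(S_k=z)^{\gamma\theta}\le C\sum_{k>n}k^{-\frac d2(\gamma\theta-1)}\le Cn^{-\sigma},
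\]
where $\sigma=\frac d2(\gamma\theta-1)-1>0$. Markov's inequality for the moment of order $p/\gamma$ yields the claim.

\item Expanding the power, the left-hand side equals $E[\prod_ze^{\psi(N_z)}]$. Here $(N_z)$ is multinomial with $p$ trials and cell probabilities $a_z$, the remaining mass going to an extra cell. The function $\psi$ is nondecreasing on the integers, because $\lambda$ is superadditive on $[0,\infty)$. Multinomial vectors are negatively associated \cite{JP}: the mean of a product of nonnegative nondecreasing functions of distinct coordinates is at most the product of the means. So it is enough to bound $E[e^{\psi(N)}]$ for $N$ binomial with parameters $p$ and $a$.

By \eqref{eq:power}, $\psi(j)\le C_Mp(j/p)^\gamma\le C_Mj$ for $0\le j\le p$. Put $L=2e^{1+C_M}$ and $x=C_Mp(La)^\gamma$. For $j\le Lpa$, we have $\psi(j)\le x$. For $j>Lpa$ and $j\ge2\ge\gamma$,
\[
P(N=j)\big(e^{\psi(j)}-1\big)\le\Big(\frac{epa}j\Big)^je^{C_Mj}\psi(j)\le2^{-j}\Big(\frac{Lpa}j\Big)^\gamma C_Mp\Big(\frac jp\Big)^\gamma=2^{-j}x .
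\]
As $\psi(1)=0$, we conclude that $E[e^{\psi(N)}]\le e^x+x\le e^{2x}$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{th:LD}, item \ref{th:LD_rate} (upper deviations)}

A potential supported at one point shows that $I(a)<\infty$. By Jensen's inequality, $Z(sh)\ge Z(h)^s$ for $s\ge1$. Hence
\begin{equation}\label{eq:scaling}
I(a')\ge\Big(\frac{\log a'}{\log a}\Big)^\alpha I(a)\qquad(1<a'<a).
\end{equation}
For the same reason, the constraint $Z(h)\ge a$ in the definition of $I(a)$ can be replaced by $Z(h)>a$. Let $\Gamma_n=\{(k,z):1\le k\le n,\ |z|_1\le k\}$.

\medskip

\emph{Lower bound} --- Let $h$ be supported in $\Gamma_n$, with $Z(h)>a$, and let $\delta>0$. Consider the event that $\beta\omega_{k,z}\ge h_k(z)-\delta$ for all $(k,z)\in\Gamma_n$. By \eqref{eq:weibull}, its probability is at least $\exp(-v\sum h^\alpha-o(v))$. On this event, $W_n\ge Z(h)e^{-n(\delta+\lambda(\beta))}\ge a/(1-\delta)$, provided that $\delta$ and $\beta$ are small.

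Given $\mathcal F_n$, the ratio $W_\infty/W_n$ is a convex combination of copies of $W_\infty$. It has mean $1$ and variance at most $\operatorname{Var}(W_\infty)$. This variance tends to $0$ with $\beta$, by \eqref{eq:replica} with $p=2$, since two independent walks meet a geometric number of times. So $W_\infty\ge(1-\delta)W_n$ with conditional probability at least $1/2$ for small $\beta$. Optimizing over $h$, we get $\liminf v^{-1}\log\PP(W_\infty\ge a)\ge-I(a)$.

\medskip

\emph{Upper bound} --- Let $a'\in(1,a)$, and define $\delta>0$ by $e^{2\delta}=(1+a)/(1+a')$. Let $M>0$, $n\ge1$ and $p=\lfloor Mv\rfloor$. We have
\[
\frac{1+W_k}{1+W_{k-1}}=1+\sum_za_z\zeta_{k,z},\qquad a_z=\frac{w_k(z)}{1+W_{k-1}}\le w_k(z),\qquad\sum_za_z\le1 .
\]
By item \ref{prop:speed_step} of Proposition \ref{prop:speed}, the process
\[
X_k=\Big(\frac{1+W_k}{1+W_n}\Big)^p\exp\Big(-D_M\,p\sum_{n<j\le k}\sum_zw_j(z)^\gamma\Big),\qquad k\ge n,
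\]
is a positive supermartingale started at $1$. If $W_n<a'$, $W_\infty\ge a$ and $Y_n\le\delta/D_M$, then its limit is at least $e^{\delta p}$. Therefore
\begin{equation}\label{eq:three}
\PP(W_\infty\ge a)\le\PP(W_n\ge a')+\PP(Y_n>\delta/D_M)+e^{-\delta p}.
\end{equation}
We first choose $M$ large, then $n$ large. By item \ref{prop:speed_Y} of Proposition \ref{prop:speed}, the last two terms are then at most $e^{-vI(a)}$ for small $\beta$.

For the first term, note that $W_n\le Z(h)$ with $h=(\beta\omega)_+\one_{\Gamma_n}$. So $W_n\ge a'$ implies $\sum_{\Gamma_n}(\beta\omega_{k,z})_+^\alpha\ge I(a')$. For all $0<b'<b$, Markov's inequality gives
\[
\PP(W_n\ge a')\le\EE\big[e^{b'\omega_+^\alpha}\big]^{|\Gamma_n|}\exp\big(-b'\beta^{-\alpha}I(a')\big).
\]
With \eqref{eq:three}, we obtain $\limsup v^{-1}\log\PP(W_\infty\ge a)\le-I(a')$. We let $a'\uparrow a$ and use \eqref{eq:scaling}.\qed

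\subsection{Proof of Theorem \ref{th:LD}, item \ref{th:LD_slope} (slope of the rate function)}

Let $\eps\in(0,1/3]$ and $p=\lfloor\kappa(\beta)/(1+C_1\eps)\rfloor$. By item \ref{prop:speed_W} of Proposition \ref{prop:speed} and Fatou's lemma, $\PP(W_\infty\ge a)\le(C_\eps/a)^p$. Since $\kappa(\beta)\sim K_\alpha v$, item \ref{th:LD_rate} of Theorem \ref{th:LD} gives
\[
I(a)\ge\frac{K_\alpha}{1+C_1\eps}\,(\log a-\log C_\eps).
\]
Thus $\liminf_{a\to\infty}I(a)/\log a\ge K_\alpha$. By \eqref{eq:scaling}, $I$ is positive on $(1,\infty)$.

Conversely, let $V\in\cV$ with $\Theta(V)>0$. Put $h_k(z)=V(z)$ when $k\le2n$ and $|z|_1\equiv k\pmod2$, and $h_k(z)=0$ otherwise. Then $\sum h^\alpha=n\sum V^\alpha$, and $\log Z(h)\sim2n\Theta(V)$ as $n\to\infty$. Hence $\limsup_{a\to\infty}I(a)/\log a\le\sum V^\alpha/(2\Theta(V))$, and we optimize over $V$.\qed

\appendix

\section{Occupation estimates and relative entropy}

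The following lemma combines Khas'minskii's classical argument with \eqref{eq:gibbs}.

\begin{lem}\label{lem:occ}
Let $q$ be a probability measure on nearest-neighbor paths of length $n$ started at $0$, with marginals $\rho_k$ and relative entropy $H=H(q)$. The constants below depend only on $d$ and $\gamma$.
\begin{enumerate}
\item\label{lem:occ_sets} If $M\ge1$ and $A_1,\dots,A_n\subset\Z^d$ have at most $M$ points each, then
\[
\sum_{k=1}^nq(S_k\in A_k)\le CM^{2/d}(1+H).
\]
\item\label{lem:occ_levels} For all $m\in(0,1]$ and $\gamma>1+2/d$,
\[
\sum_{k,z}\one_{\rho_k(z)>m}\le Cm^{-1-2/d}(1+H),\qquad
\sum_{k,z}\rho_k(z)^\gamma\one_{\rho_k(z)\le m}\le C_\gamma m^{\gamma-1-2/d}(1+H).
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:occ}]\leavevmode
\begin{enumerate}
\item From any starting point $(k,x)$, the expected number of later times $j$ at which the walk lies in $A_j$ is at most
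\[
\sum_{i\ge1}\min(1,CMi^{-d/2})\le C'M^{2/d}=:G,
\]
with $C'\ge1$. Let $L=\sum_k\one\{S_k\in A_k\}$ and $\theta=1/(2G)$. Expanding the product and using the Markov property,
\[
E[(1+\theta)^L]=E\Big[\prod_k\big(1+\theta\one\{S_k\in A_k\}\big)\Big]\le\sum_{l\ge0}(\theta G)^l=2 .
\]
By \eqref{eq:gibbs}, $\log(1+\theta)\,E_q[L]\le H+\log2$, and $\log(1+\theta)\ge\theta/2$.

\item For $r\in(0,1]$, the set $\{\rho_k>r\}$ has at most $1/r$ points. By item \ref{lem:occ_sets},
\[
\sum_{k,z}\rho_k(z)\one_{\rho_k(z)>r}\le Cr^{-2/d}(1+H).
\]
The choice $r=m$ gives the first bound. For the second, the points with $2^{-j-1}m<\rho_k(z)\le2^{-j}m$ contribute at most $C(2^{-j}m)^{\gamma-1-2/d}(1+H)$, and we sum over $j\ge0$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
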